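\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Final-state problem for the Zakharov system in 3D]{The final-state problem for the Zakharov system in dimension three without randomization}
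\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the final-state problem for the three-dimensional Zakharov system in the energy space. For every $(u_+,v_+)\in H^1\times L^2$, exactly one solution in $C([T,\infty),H^1\times L^2)$ scatters to $(u_+,v_+)$, and it depends continuously on the final state. We assume no smallness, symmetry or randomization, and uniqueness holds without any decay rate or auxiliary space-time norm. The proof rests on a global trilinear estimate and on an a priori bound for Schr\"odinger equations whose potential is a large wave of finite energy.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The Zakharov system}
Zakharov's model \cite{Z} for Langmuir waves in a plasma reads, in first order form,
\begin{equation}\label{eq:Z}
 i\partial_tu+\Delta u=\Re(v)u,\qquad i\partial_tv+\alpha|\nabla|v=-\alpha|\nabla||u|^2,
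\end{equation}
where $u,v\colon\R\times\R^3\to\mathbb C$ and $\alpha>0$ is the ion sound speed. The conserved quantities
\[
 M(u)=\int\tfrac12|u|^2\,dx,\qquad E_Z(u,v)=\int\tfrac12|\nabla u|^2+\tfrac14|v|^2+\tfrac12\Re(v)|u|^2\,dx
\]
single out the energy space $H^1\times L^2$. By a \emph{solution} we mean a distributional solution which is continuous with values in this space. The Cauchy problem is locally wellposed in this class \cite{BC,GTV,MN}. A solution \emph{scatters to the final state} $(u_+,v_+)$ if
\begin{equation}\label{eq:scat}
 \|u(t)-e^{it\Delta}u_+\|_{H^1}+\|v(t)-e^{i\alpha t|\nabla|}v_+\|_{L^2}\longrightarrow0\qquad(t\to\infty).
\end{equation}
Scattering for given initial data has been proved under radial symmetry \cite{GN,GNW,GN26}, angular regularity \cite{GLNW,G} or spatial decay \cite{HPS}.

The \emph{final-state problem} asks for a unique solution satisfying \eqref{eq:scat} when $(u_+,v_+)$ is given. Regular and decaying final states were treated in \cite{OT,Sh,GV}. In the energy space, Guo, Nakanishi and Wang \cite[Appendix~A]{GNW} constructed solutions for radial final states. For nonradial ones, Spitz \cite{Sp} randomized $u_+$ in physical space and $v_+$ in the angular variable. He obtained a solution almost surely, and showed that it is unique among those which approach the free solution at the rate $t^{-1/2+}$ in certain Strichartz norms.

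\subsection{Main results}
We remove both randomizations and the condition in the uniqueness statement.

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $(u_+,v_+)\in H^1(\R^3)\times L^2(\R^3)$.
\begin{enumerate}
\item There are $T\geq1$ and a solution $(u,v)\in C([T,\infty),H^1\times L^2)$ of \eqref{eq:Z} which satisfies \eqref{eq:scat}.
\item Any two solutions satisfying \eqref{eq:scat} agree wherever both are defined.
\item The same $T$ works on a neighborhood of $(u_+,v_+)$, on which the map $(u_+,v_+)\mapsto(u(T),v(T))$ is continuous in $H^1\times L^2$.
\end{enumerate}
\end{thm}

The theorem covers every realization of the random final states of \cite{Sp}. Unlike \cite{Sp}, it asserts no rate of convergence.

Let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ and $E_S(Q)=\int\frac12|\nabla Q|^2-\frac14Q^4\,dx$.

\begin{cor}\label{cor:global}
If $(2\|\nabla u_+\|_2^2+\|v_+\|_2^2)\|u_+\|_2^2<8E_S(Q)M(Q)$, then exactly one solution in $C(\R,H^1\times L^2)$ satisfies \eqref{eq:scat}.
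\end{cor}

Let us describe the proof. Strichartz estimates do not bound $\iint vu\bar w$ globally in time. We cut this form into frequency blocks and apply a $TT^*$ argument to the wave factor. The four Schr\"odinger factors can then be regrouped into two-particle waves, which cross the Mach cone of their center of mass transversally. This reduces each block to a bilinear $L^2$ norm (Proposition~\ref{prop:block}).

The sum over blocks is critical in two ways: as the three frequencies become collinear, and as the wave frequency tends to zero. The collinear blocks only see the part of $\hat u$ which is spread over certain thin plates. We therefore measure the variation of $e^{-it\Delta}u$ in a norm $X$ which is logarithmically weaker than $L^2$ on the remaining part. In this norm, conservation of mass controls the low frequencies of an arbitrarily large free wave (Proposition~\ref{prop:linear}). The nonlinear part of $v$ is better at low frequencies, thanks to the factor $|\nabla|$ in \eqref{eq:Z}.

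Several tools come from earlier work. We use variation spaces as in \cite{HHK}. The two-particle viewpoint and the Radon transform are familiar from interaction Morawetz estimates \cite{CKSTT,PV}, and Fourier level sets from refined Strichartz estimates \cite{MVV,BV}. Transversality enters the local theory in \cite{BH}, and large wave potentials were treated in dimension four in \cite{CHN}. The compactness argument for existence follows \cite{N}.

Section~\ref{sec:prelim} introduces the spaces and the blocks, and Section~\ref{sec:block} treats a single block. We sum over blocks in Section~\ref{sec:multi} and prove the main results in Section~\ref{sec:proof}.

\section{Function spaces and other preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
Rescaling to $\alpha=2$ and replacing $v$ by $\bar v$, we work with
\[
 i\partial_tu+\Delta u=\Re(v)u,\qquad i\partial_tv-2|\nabla|v=2|\nabla||u|^2.
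\]
Free waves thus have the form $e^{-2it|\nabla|}f$. The letters $c,C$ denote small and large positive constants which may change from line to line, and $\log=\log_2$. The parameters $\mu,\theta>0$, $\nu,M\geq1$ and $D\geq2$ are dyadic. We write $f_G$ for the sharp Fourier restriction of $f$ to a set $G$, and $\Pi_\mu$ for the restriction to $\{\mu\leq|\eta|<2\mu\}$. The $P_\nu$ are smooth inhomogeneous Littlewood--Paley projections. We set
\[
 \Lambda(v,u,w)=\iint vu\bar w\,dx\,dt .
\]
If $v,u,w$ are free with frequencies $\eta,\xi,\xi+\eta$, the integrand oscillates like $e^{it\Phi}$, where
\begin{equation}\label{eq:phase}
 \Phi=|\eta|\big((2\xi+\eta)\cdot\om-2\big),\qquad \om=\eta/|\eta| .
\end{equation}

A \emph{step function} is a finite sum $u=\sum_j\one_{I_j}(t)e^{it\Delta}u_j$ with disjoint bounded intervals $I_j$. In the first slot of $\Lambda$ we use $e^{-2it|\nabla|}$ instead. Put $[u]_q=\|(\|u_j\|_2)_j\|_{\ell^q}$ and $[u]=[u]_2$.

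Fix an even Schwartz function $\chi>0$ with $\int\chi=1$ and Fourier support in $[-1,1]$. Given a threshold $L>0$, we obtain $u_\lo$ from $u$ by replacing $\one_{I_j}$ with $c_j=\one_{I_j}*L\chi(L\,\cdot)$, and we set $u_\hi=u-u_\lo$. Then $c_j\geq0$, $\sum c_j\leq1$, and
\begin{equation}\label{eq:mod}
 \|u_\hi\|_{L^qL^2}\ls L^{-1/q}[u]_q,\qquad |u|^2+|u_\lo|^2+|u_\hi|^2\ls\sum_j|e^{it\Delta}u_j|^2 .
\end{equation}
The first bound holds because a translation by $h$ changes $\sum\one_{I_j}u_j$ by $O(|h|^{1/q}[u]_q)$ in $L^qL^2$.

A \emph{plate} of scale $\theta_0\in(0,1]$ with axis $e_0\in S^2$ is a set
\[
 \Sigma=\{\xi\colon|\xi\cdot e_0-k|\leq\theta_0^2,\ |\xi\wedge e_0|\leq\theta_0\},\qquad k\in\R .
\]
For $f\in L^2$ we define
\begin{gather*}
 \|f\|_*=\sup_\Sigma|\Sigma|^{-1/2}\int_\Sigma|\hat f|,\qquad
 \|f\|_{(D)}=\inf_{f=f_1+f_2}\big(\|f_1\|_2+D\|f_2\|_*\big),\\
 \|f\|_X=\sup_{D}\,(\log D)^{-N}\|f\|_{(D)} .
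\end{gather*}
The absolute constant $N$ is fixed in Proposition~\ref{prop:linear}. These norms are monotone in $|\hat f|$ and at most $\|f\|_2$. Let $\cK$ be the closed convex hull in $L^2$ of all $g$ with $|\hat g|\leq|\Sigma|^{-1/2}\one_\Sigma$ for some plate $\Sigma$. By the bipolar theorem,
\begin{equation}\label{eq:dual}
 \|f\|_{(D)}=\sup\{|\jb{f,g}|\colon\|g\|_2\leq1,\ g\in D\cK\}.
\end{equation}

On a compact interval $I$ we consider piecewise continuous, right continuous functions with values in $L^2$. For a norm $Z$, let $\|g\|_{V^2Z}$ be the sum of $\sup_t\|g(t)\|_Z$ and the supremum of $(\sum_j\|g(t_{j+1})-g(t_j)\|_Z^2)^{1/2}$ over all partitions. We use
\begin{gather*}
 \|u\|_S=\|u\|_{L^\infty L^2}+\|e^{-it\Delta}u\|_{V^2X},\qquad
 \|f\|_\cN=\sup_{\|w\|_S\leq1}\Big|\int_I\jb{f,w}\,dt\Big|,\\
 \|v\|_{V^2}=\|e^{2it|\nabla|}v\|_{V^2L^2},\qquad
 \|v\|_Y=\sup_\mu\max(1,\mu^{-1/2})\|\Pi_\mu v\|_{V^2}.
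\end{gather*}
Testing against step functions gives
\begin{equation}\label{eq:duh}
\begin{gathered}
 \Big\|\int_{t_0}^te^{-is\Delta}f\,ds\Big\|_{V^2L^2}\ls\|f\|_\cN,\\
 \Big\|\int_{t_0}^te^{-2i(t-s)|\nabla|}\Pi_\mu(\bar uw)\,ds\Big\|_{V^2}\ls\sup_{\|y\|_{V^2}\leq1}|\Lambda(\Pi_\mu y,u,w)|.
\end{gathered}
\end{equation}
An \emph{$(M,D)$-atom} is a step function with at most $5M$ steps, each of which satisfies $\|u_j\|_2+D\|u_j\|_*\leq M^{-1/2}$.

\begin{lem}\label{lem:atoms}
If $\|u\|_S<\infty$, then $u=\sum_M\sum_Da_{M,D}u^{M,D}$ with $(M,D)$-atoms $u^{M,D}$ and
\[
 |a_{M,D}|\ls\min\big(M^{1/2}\|u\|_{L^\infty L^2},\ (\log D)^N\|u\|_S\big).
\]
The inner sums converge weakly in $L^2$ on each step. The outer sum converges in $L^2$, boundedly for almost every $t$. Similarly $v=\sum_Mv^M$, where $v^M$ has at most $5M$ steps of size $O(M^{-1/2}\|v\|_{V^2})$.
\end{lem}

\begin{proof}
Let $g=e^{-it\Delta}u$. Stop each time $g$ has moved by $M^{-1/2}\|u\|_S$ in $X$, which happens at most $M$ times, and add $M$ equally spaced times. Freezing $g$ at these times gives $g_M$. With $g_{1/2}=0$, each value $f$ of $g_M-g_{M/2}$ satisfies $\|f\|_X\ls M^{-1/2}\|u\|_S$ and $\|f\|_2\leq2\|u\|_{L^\infty L^2}$.

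Choose almost optimal splittings $f=f_1^D+f_2^D$ for $\|f\|_{(D)}$, and put $f_1^1=0$. Then $f_1^D\rightharpoonup f$, and $f^D=f_1^D-f_1^{D/2}$ obeys $\|f^D\|_2+D\|f^D\|_*\ls\|f\|_{(D)}$. This gives the decomposition of $u$. For $v$ only the first step is needed.
\end{proof}

We shall also cut step functions along Fourier level sets. Let $[u]\leq1$, $U=(\sum_j|\hat u_j|^2)^{1/2}$ and $H\geq2$. For dyadic $\vt\leq1$, let $u^{\vt,H}$ be the restriction of $u$ to $\{H^{-1}\leq\vt^2U\leq H\}$. Then
\begin{equation}\label{eq:level}
 \sum_\vt[u^{\vt,H}]^2\ls\log H,\qquad \vt^{-2}\int_A|\hat u_j-\hat u_j^{\vt,H}|\ls H^{-1}\quad\text{if }|A|\ls\vt^4 .
\end{equation}

\subsection{Frequency blocks}
We decompose frequency space according to the distance $\theta$ from the collinear resonances $2\xi+\eta=2\om$. Put
\[
 \vt=\min(\theta,1),\quad\ell=\min(\mu,\theta\vt),\quad\varphi=\min(\vt,\theta/\mu),\quad\lambda=\max(1,\mu,\theta),
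\]
and note that $\lambda\varphi\leq\theta$. Let $c_0$ be a small absolute constant. Partition $\{\mu\leq|\eta|<2\mu\}$ into polar cells $G$ of radial length $\sim c_0\ell$ and angular size $\sim c_0\varphi$, in such a way that the partitions are nested in $\theta$. In each cell fix a point $\rho e$ with $|e|=1$. We write $\xi_1=\xi\cdot e$ and $\xi_\perp=\xi-\xi_1e$, and set
\[
 O_G=\{\xi\colon|2\xi_1+\rho-2|\leq\theta\vt,\ 2|\xi_\perp|\leq\theta\}.
\]
Let $G^+\supset G$ be the cell at level $2\theta$. Since $\lambda\varphi\leq\theta$, the set $O_{G^+}$ contains $O_G$ and lies in its fivefold dilate. Hence the sets $(O_{G^+}\setminus O_G)\times G$ partition the $(\xi,\eta)$-space up to a null set.

We cut $O_{G^+}\setminus O_G$ into $O((\theta\vt/\ell)^3)$ pieces $A$, using a grid of boxes of size $c_0\ell\times c_0\ell/\vt\times c_0\ell/\vt$ with first axis $e$. We call $B=A\times G$ a \emph{block}. The set $A+G$ lies in a box $A'$ of comparable size. Thus
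\[
 \Lambda=\sum_B\Lambda_B,\qquad\Lambda_B(v,u,w)=\Lambda(v_G,u_A,w_{A'}).
\]
On $B$ we have $1+|\xi|+|\xi+\eta|\sim\lambda$.

Fix $\xi_B\in A$ and put $m_B=2\xi_B+\rho e$. The block is \emph{nonresonant} if $|m_{B,1}-2|\geq\theta\vt/2$. In that case
\begin{equation}\label{eq:nonres}
 |m\cdot\om-2|\geq\theta\vt/4\qquad\text{for }m\in A+A',\ |\om-e|\ls c_0\vt .
\end{equation}
Otherwise the block is \emph{transversal}, and all $m\in A+A'$ satisfy $|m_\perp|\sim\theta$ and $|m_1-2|\leq\theta\vt$.

\begin{lem}\label{lem:overlap}
For fixed $\mu,\theta$, the sets $A'$ have bounded overlap as $B$ varies. So do the sets $A$ if $\ell=\mu$, and the sets $G$ if $\ell=\theta\vt$. For fixed $\theta\leq1$, the sets $A$ and $A'$ have bounded overlap as $B$ varies over all blocks with $\theta^2\leq\mu\leq\frac12$.
\end{lem}

\begin{proof}
Points of $A$ (upper sign) and $A'$ (lower sign) satisfy
\begin{equation}\label{eq:loc}
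 2\xi_1=2\mp\rho+O(\theta\vt),\qquad\xi_\perp=O(\theta).
\end{equation}
If $\ell=\theta\vt$, each cell carries $O(1)$ blocks, and a point of $A'$ determines $e$ up to $O(\varphi)$ and $\rho$ up to $O(\ell)$. So does a point of $A$ if $\rho\leq1$. If $\ell=\mu$, then $\varphi=\vt$, and a point of $A$ or $A'$ determines $e$ up to $O(\vt)$. This leaves $O(1)$ cells and $O(1)$ grid boxes for each.
\end{proof}

\subsection{Two trace estimates}

\begin{lem}\label{lem:flux}
For every $C_1$ there is $\ep>0$ with the following property. Let $|p|\geq\mu/4$, and let $\hat f$ be supported in $\{|\xi_1-p|+\vt|\xi_\perp|\leq\ep\mu\}$. If $\Gamma(t,x_\perp)$ satisfies $|\nabla_\perp\Gamma|\leq C_1\vt$ and $|\partial_t\Gamma|\leq\ep\mu$, then
\[
 \iint\jb{\mu(x_1-\Gamma)}^{-2}|e^{it\Delta}f|^2\,dx\,dt\ls\mu^{-2}\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $u=e^{it\Delta}f$, $y=\ep\mu(x_1-\Gamma)$ and $J=\operatorname{Im}(\bar u\nabla u)$. Then
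\[
 \frac{d}{dt}\int\arctan(y)|u|^2=\ep\mu\int\jb y^{-2}\big(2J_1-2\nabla_\perp\Gamma\cdot J_\perp-\partial_t\Gamma|u|^2\big).
\]
The functions $(-i\partial_1-p)u$ and $\vt\nabla_\perp u$ equal $\ep\mu$ times convolutions of $u$ with normalized Schwartz functions. These live at the scale $(\ep\mu)^{-1}$ in $x_1$ and $\vt(\ep\mu)^{-1}$ in $x_\perp$, on which $\jb y^{-2}$ varies slowly. So the convolutions are bounded on $L^2(\jb y^{-2}dx)$, and the right side equals $\ep\mu(2p+O_{C_1}(\ep\mu))\int\jb y^{-2}|u|^2$. Integrate in time.
\end{proof}

\begin{lem}\label{lem:cone}
For all $T>0$ we have $\int_T^{2T}\int_{|x|=2t}|e^{it\Delta}f|^2\,d\sigma\,dt\ls T^{1/2}\|f\|_2^2$.
\end{lem}

\begin{proof}
By the explicit formula for $e^{it\Delta}$, the left side is comparable to
\[
 T\int_{1/8T}^{1/4T}\|\mathcal F(e^{is|y|^2}f)\|_{L^2(S^2)}^2\,ds .
\]
The pieces of $f$ on the shells $kT\leq|y|^2<(k+1)T$ are almost orthogonal in this integral. Each shell meets every line in length $O(T^{1/2})$. For radial weights $W\geq0$ one has $\int|\widehat{g\,d\sigma}|^2W\ls\|g\|_{L^2(S^2)}^2\sup_l\int_lW$, with the supremum over lines \cite{BRV,CS}. By duality, $\|\hat g\|_{L^2(S^2)}^2\ls T^{1/2}\|g\|_2^2$ for $g$ supported in one shell, and the claim follows.
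\end{proof}

\section{Estimates for a single block}\label{sec:block}

Fix a block $B$. Let $a(\eta)$ be a smooth real cutoff, adapted to $\mu/2\leq|\eta|\leq4\mu$ and $|\om-e|\ls c_0\vt$, which equals $1$ on $G$. In this section we tacitly replace $u$ by $u_A$ and $w$ by $w_{A'}$. We set
\[
 F=a(-i\nabla)(\bar uw),\qquad\|u,w\|_B=(\mu\theta\vt)^{-1/2}\|F\|_{L^2_{t,x}} .
\]

\subsection{Reduction to a bilinear norm}
Write $W_h^b(x)=\int e^{ix\cdot\eta-2ih|\eta|}b(\eta)\,d\eta$ and $W_h=W_h^{a^2}$. We use the scaled quantities $\tilde h=\mu\vt^2h$ and $|x|_B=\mu|x_1|+\mu\vt|x_\perp|$. The following form of the standard kernel bound is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:kernel}
Let $0<\delta\leq1$. Let $b$ be supported in $\operatorname{supp}a$, with $|\partial_{|\eta|}^j\nabla_\om^kb|\ls\mu^{-j}(\delta\vt)^{-k}$. Let $\cE\subset S^2$ be the $c_0\delta\vt$-neighborhood of its angular support. Then
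\[
 |W_h^b(x)|\ls C_h\,\mu^3\jb{\tilde h}\int_\cE\jb{|x-2h\om|_B}^{-10}\,d\om,
\]
where $C_h=1$ if $|\tilde h|\geq\delta^{-4}$, and $C_h=\delta^{-C}$ otherwise.
\end{lem}

For $R\geq1$ put $T_0=R/(\mu\theta\vt)$ and $\zeta(h)=\min(1,|h|/T_0)$. Given $m$ and $\delta$, let $b_m=a^2\chi_0((m\cdot\om-2)/(\delta\theta\vt))$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ on $[-8,8]$.

\begin{lem}\label{lem:weights}
If $\hat f$ is supported in $A$ or $A'$, then
\begin{equation}\label{eq:w1}
 \iint\zeta(h)|W_h(x)||e^{ih\Delta}f|^2\,dx\,dh\ls\mu\theta\vt R^{-1/2}\|f\|_2^2 .
\end{equation}
Let $B$ be transversal and $m\in A+A'$. Let $\Psi=e^{2i\tau\Delta}\Psi_0$, where $\|\Psi_0\|_2=1$ and $\hat\Psi_0$ is supported in one of the sets $\pm\frac12(A'-A)$. Then
\begin{align}
 \iiint|W_h(x+hm)||\Psi(\tau,x)|^2\,dx\,d\tau\,dh&\ls1,\label{eq:w2}\\
 \iiint\zeta(h)|W^{b_m}_h(x+hm)||\Psi(\tau,x)|^2\,dx\,d\tau\,dh&\ls\delta+\delta^{-C}R^{-1}.\label{eq:w3}
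\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:w1}, let $\|f\|_2=1$ and assume first $\mu\gg\theta\vt$. The points $2h\om$ in Lemma~\ref{lem:kernel} lie on the graph $x_1-2h=\Gamma(h,x_\perp)$, where
\[
 \Gamma=h\,g(x_\perp/h),\qquad g(y)=(4-\min(|y|,\vt)^2)^{1/2}-2 .
\]
Thus $|W_h|\ls\mu^2|h|^{-1}\jb{\mu(x_1-2h-\Gamma)}^{-2}$, with $|\nabla_\perp\Gamma|\ls\vt$ and $|\partial_h\Gamma|\ls\vt^2\ll\mu$. By \eqref{eq:loc}, Lemma~\ref{lem:flux} applies in the frame moving with velocity $2e$. It gives the bound $T_0^{-1}$, which suffices.

Now let $\mu\ls\theta\vt$. Since $\|\mathcal F^{-1}a^2\|_1\ls1$, translation invariance lets us replace $W_h$ by a radial wave kernel at frequency $\mu$. That kernel is bounded by $\mu^3\jb{\mu h}^{-1}\jb{\mu(|x|-2|h|)}^{-10}$. Consider $|h|\sim T$. If $\mu T\geq1$, this is at most a constant times $\mu/T$ times the surface measure of $|x|=2|h|$, convolved with a fixed $L^1$-normalized function. Lemma~\ref{lem:cone} then gives $\mu T^{-1/2}$. If $\mu T\leq1$, the one-dimensional Strichartz estimate in $L^4_tL^\infty_{x_1}L^2_{x_\perp}$ gives $\mu^2T^{1/2}\leq\mu T^{-1/2}$. Summing against $\zeta$, we obtain $\mu T_0^{-1/2}\ls\mu\theta\vt R^{-1/2}$.

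For \eqref{eq:w2} and \eqref{eq:w3}, rotate about $e$ so that $m=(m_1,m_2,0)$ with $m_2\sim\theta$. On the cap $|\om-e|\ls c_0\vt$, the function $s=m\cdot\om$ satisfies $\partial_{\om_2}s\sim\theta$ and $\partial_{\om_3}s=O(c_0\theta)$. Its level curves are therefore graphs $\om_2=\om_2(\om_3)$ of slope $O(c_0)$, and $d\om\sim\theta^{-1}ds\,d\om_3$.

Fix $s$ and consider the cone of points $z=h(2\om-m)$. Along the level curve,
\[
 |z_2|\sim\theta|h|,\quad\Big|\frac{d}{d\om_3}\frac{z_3}{z_2}\Big|\sim\frac1\theta,\quad
 \Big|\frac{z_1}{z_2}\Big|\ls\vt,\quad\Big|\frac{d}{d\om_3}\frac{z_1}{z_2}\Big|\ls\frac\vt\theta .
\]
Also $|z_3/z_2|\ls1$. So the cone lies on a graph $z_1=\Gamma_s(z_\perp)$ with Lipschitz constant $C_1\vt$, where $C_1$ is independent of $c_0$. Moreover $dz_\perp\sim\theta|h|\,dh\,d\om_3$. Consequently
\[
 \mu^3\iint\jb{\tilde h}\jb{|x-z|_B}^{-10}\,dh\,d\om_3\ls\frac{\mu^2}\theta\jb{\mu(x_1-\Gamma_s(x_\perp))}^{-2}.
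\]
Here we changed variables to $z_\perp$ for $|\tilde h|\geq1$. For $|\tilde h|\leq1$ we integrated first in $h$, using $|\partial_hz_2|\sim\theta$.

For small $c_0$, Lemma~\ref{lem:flux} applies to $\Psi$ and $\Gamma_s$. On $\cE$, the variable $s$ ranges over a length $O(\delta\theta\vt)$. Hence the majorant in Lemma~\ref{lem:kernel}, without $C_h$, contributes $O(\delta\vt/\theta)$. With $\delta=1$ this is \eqref{eq:w2}. Since $\zeta(h)C_h\leq1+\delta^{-C}\theta/(\vt R)$, it also gives \eqref{eq:w3}.
\end{proof}

\begin{prop}\label{prop:block}
Let $1<r\leq2$ and $R\geq1$. All step functions satisfy
\begin{equation}\label{eq:block}
 |\Lambda_B(v,u,w)|\ls T_0^{1/r'}[v]_{r'}\|F\|_{L^r_tL^2_x}+R^{-c}[v][u][w].
\end{equation}
\end{prop}

\begin{proof}
We may assume that $[u]=[w]=1$ and that $R$ is large. Let $\delta=R^{-c}$ and use the threshold $L=\delta\mu\theta\vt\geq T_0^{-1}$. By \eqref{eq:mod}, the contribution of $v_\hi$ is bounded by the first term in \eqref{eq:block}. That of $v_\lo$ is at most $\sum_k\|v_k\|_2\|K_k\|_2$, where $K_k=\int c_k(t)e^{2it|\nabla|}F\,dt$.

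Write $\|K_k\|_2^2$ as a double integral in $t,s$ and insert $1=\psi+(1-\psi)$, where $\psi=\chi((s-t)/T_0)/\chi(0)$. By Young's inequality the first part is $O(T_0^{2/r'}\|c_kF\|^2_{L^rL^2})$. Since $\sum c_k^r\leq1$, this again leads to the first term in \eqref{eq:block}. The second parts are real, and the sum of their absolute values is a multiple of
\[
 \cQ=\int\Omega(t,s)W_{s-t}(y-x)\,w(t,x)u(s,y)\,\overline{u(t,x)w(s,y)}\,dx\,dy\,dt\,ds .
\]
Here $\Omega=\sum_k\pm c_k(t)c_k(s)(1-\psi)$. It satisfies $|\Omega|\ls\zeta(s-t)$ and has Fourier support in $[-2L,2L]^2$. It remains to prove $|\cQ|\ls R^{-c}$.

We pass to center of mass coordinates. Let $f,g$ be free solutions, one with frequencies in $A$ and one in $A'$. A direct computation shows that the Fourier transform in $z$ of
\[
 f(\tau-\tfrac h2,z-\tfrac x2)\,g(\tau+\tfrac h2,z+\tfrac x2)
\]
at the frequency $m$ equals $e^{-i\tau|m|^2/2}\Psi_m(\tau,x-hm)$. Here $m\in A+A'$, the function $\Psi_m$ is a multiple of a $\Psi$ as in Lemma~\ref{lem:weights}, and $\int\|\Psi_m(0)\|_2^2\,dm=\|f(0)\|_2^2\|g(0)\|_2^2$. For transversal blocks, Plancherel's theorem in $z$ and \eqref{eq:w2} thus give
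\begin{equation}\label{eq:pair1}
 \int|W_{s-t}(y-x)|\,|w(t,x)|^2|u(s,y)|^2\ls1 .
\end{equation}
For all blocks, \eqref{eq:w1} and \eqref{eq:mod} give
\begin{equation}\label{eq:pair2}
 \int\zeta(s-t)|W_{s-t}(y-x)|\,|w_\hi(t,x)|^2|u(s,y)|^2\ls\delta^{-1}R^{-1/2}.
\end{equation}
In both bounds we may exchange $u$ and $w$, and exchange the two points. By \eqref{eq:mod} we may also replace $u$ or $w$ by its low or high part.

If $B$ is nonresonant, then $\bar u_\lo w_\lo$ does not contribute to $\cQ$ at either point, by \eqref{eq:phase} and \eqref{eq:nonres}. Each remaining term has a high factor at both points. Pair each of these with the other factor at the opposite point. Cauchy--Schwarz and \eqref{eq:pair2} yield $|\cQ|\ls\delta^{-1}R^{-1/2}$.

If $B$ is transversal, \eqref{eq:pair1} and \eqref{eq:pair2} allow us to replace all four factors by their low parts, with an error $O(\delta^{-1/2}R^{-1/4})$. What remains is
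\[
 \sum_{i,j,k,l}\int\Omega\,c_{ij}c'_{kl}\,W_h(x+hm)\,\Psi^{ij}_m(\tau,x)\overline{\Psi'^{\,kl}_m(\tau,x)}\,dx\,d\tau\,dh\,dm .
\]
Here $\Psi^{ij}$ comes from $(w_i,u_j)$ and $\Psi'^{\,kl}$ from $(u_k,w_l)$. The factors $c_{ij},c'_{kl}\geq0$ are the corresponding products of time cutoffs, so $\sum c_{ij}\leq1$ and $\sum c'_{kl}\leq1$.

The weight $\Omega c_{ij}c'_{kl}$ has frequency at most $4L$ in $h$, and the phase of $W_h(x+hm)$ in $h$ is $|\eta|(m\cdot\om-2)$. We can therefore replace $W_h$ by $W_h^{b_m}$ without changing the integral. Cauchy--Schwarz and \eqref{eq:w3} bound the result by $\delta+\delta^{-C}R^{-1}$. For $\delta=R^{-c}$ with $c$ small, the proof is complete.
\end{proof}

\subsection{Bilinear estimates}
Put $\beta(f)=\vt^{-2}\|\hat f\|_1$ and $\gamma(f)=\vt^2\|\hat f\|_\infty$, still after restriction to $A$ or $A'$. By \eqref{eq:loc}, $\beta(f)\ls\|f\|_*$ if $\theta\leq1$ or $\mu\leq1$, and $\beta(f)\ls\lambda^3\|f\|_*$ always. For data $f,g$ we write $\|f,g\|_B$ for the norm of the free solutions, taken in either order.

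\begin{lem}\label{lem:bil}
We have
\begin{equation}\label{eq:b1}
 \|f,g\|_B\ls\lambda^{-1/2}\|f\|_2\|g\|_2 .
\end{equation}
If $\mu\leq\frac12$ and $\kappa=\min(1,\mu/\vt^2)$, then moreover
\begin{align}
 \|f,g\|_B&\ls\gamma(g)\beta(f)^{2/3}\|f\|_2^{1/3},\label{eq:b2}\\
 \|f,g\|_B&\ls\min(\kappa,\beta(f))^c&&\text{if }\|f\|_2\leq1,\ g\in\cK,\label{eq:b3}\\
 \|u,w\|_B^4&\ls\sum_i\gamma(u_i)^4\sum_j\gamma(w_j)^4&&\text{for step functions.}\label{eq:b4}
\end{align}
\end{lem}

\begin{proof}
For free solutions, Plancherel's theorem gives
\begin{equation}\label{eq:radon}
 \|F\|_{L^2}^2=C\int\frac{a(\eta)^2}{|\eta|}\int_\R\Big|\int_{\xi\cdot\om=k}\overline{\hat f(\xi)}\hat g(\xi+\eta)\,d\sigma(\xi)\Big|^2dk\,d\eta .
\end{equation}
The other order is symmetric. Apply Cauchy--Schwarz on the plane, then integrate in $k$ and $|\eta|$. If the directions $\om$ which occur fill a set of area $\sigma_0$, we get
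\begin{equation}\label{eq:area}
 \|F\|_{L^2}^2\ls\mu\sigma_0\|f\|_2^2\|g\|_2^2 .
\end{equation}
As $\sigma_0\ls\varphi^2\leq\theta\vt/\lambda$, this proves \eqref{eq:b1}.

Now let $\mu\leq\frac12$, so that $\ell=\kappa\vt^2$. In \eqref{eq:radon} we have $|\eta|=\rho+O(\ell)$. In the coordinates $\xi=(\vt^2y_1,\vt y_\perp)$, the integral of $\delta_0((\xi-\xi')\cdot\om)$ over the cap is $O(|y-y'|^{-1})$. By the Hardy--Littlewood--Sobolev inequality,
\[
 \|F\|_{L^2}^2\ls\mu\ell\|\hat g\|_\infty^2\vt^8\|\hat f\|_{L^{6/5}_y}^2\ls\mu\ell\,\gamma(g)^2\beta(f)^{4/3}\|f\|_2^{2/3}.
\]
This gives \eqref{eq:b2}.

For \eqref{eq:b3} we may assume $|\hat g|\leq\theta_0^{-2}\one_\Sigma$, where $\Sigma$ is a plate of scale $\theta_0$ and axis $e_0$ meeting $A\cup A'$. Put $x=\vt/\theta_0$. Since $|A|+|A'|\ls\kappa^3\vt^4$, the estimates \eqref{eq:b1} and \eqref{eq:b2} give
\[
 \|f,g\|_B^2\ls x^4\min(\kappa^3,\beta(f)^{4/3}).
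\]
It therefore suffices to show $\|f,g\|_B^2\ls x^{-1}$ for $x\geq1$. In this case \eqref{eq:loc} implies $|e\wedge e_0|\ls\vt$, so $|\eta\wedge e_0|\ls\mu\vt$. A plane with normal $\om$ meets $\Sigma$ in area $O(\theta_0^3/|\om\wedge e_0|)$. Cauchy--Schwarz in \eqref{eq:radon} thus yields
\[
 \|F\|_{L^2}^2\ls\theta_0^{-1}\sup_\xi\int_{|\eta\wedge e_0|\ls\mu\vt}\frac{\one_\Sigma(\xi+\eta)}{|\eta\wedge e_0|}\,d\eta\ls\theta_0\mu\vt,
\]
as required.

Finally, $F$ has Fourier support in a box of size $O(\ell)\times O(\mu\vt)\times O(\mu\vt)$. Hence $\|F(t)\|_2^2\ls\|\phi*|u|^2\|_2\|\phi*|w|^2\|_2$, where $\phi>0$ is integrable, normalized and adapted to the dual box. We can choose $\hat\phi$ supported in the centered box $G_0$ of the original size. Apply \eqref{eq:radon} with $f=g$, $\gamma(f)=1$, and $\hat\phi$ in place of $a$. The plane integral is $O(1)$ in $L^1_k$ and $O((\vt|\om_\perp|)^{-1})$ in $L^\infty_k$. Therefore
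\[
 \|\phi*|e^{it\Delta}f|^2\|_{L^2_{t,x}}^2\ls\int_{G_0}\frac{d\eta}{\vt|\eta_\perp|}\ls\mu\ell\leq\mu\theta\vt .
\]
Summing over the steps proves \eqref{eq:b4}.
\end{proof}

For step functions, $\|u,w\|_B^2\leq\sum\|u_i,w_j\|_B^2$, where the sum runs over pairs of intersecting intervals. Optimizing $R$ in \eqref{eq:block} with $r=2$, we conclude that
\begin{equation}\label{eq:main}
 |\Lambda_B|\ls[v]([u][w])^{1-c}\|u,w\|_B^c\ls\lambda^{-c/2}[v][u][w].
\end{equation}
There is a further gain for waves in a narrow cone:
\begin{equation}\label{eq:cap}
 |\Lambda_B|\ls\ep^c[v][u][w]\quad\text{if the directions of $\hat v$ lie in a cap of radius }\ep\vt .
\end{equation}
Indeed, cut $\hat u$ and $\hat w$ into tubes of width $\ep\mu\vt$ parallel to the center of the cap. Only neighboring tubes interact, and for these \eqref{eq:area} holds with $\sigma_0\ls\ep^2\vt^2$. Apply the first inequality in \eqref{eq:main} and sum by Cauchy--Schwarz.

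If we accept a polynomial loss, there is a gain in all three factors. Write $\beta(u)=\max_j\beta(u_j)$.

\begin{lem}\label{lem:weak}
Let $P=2\lambda/\min(\mu,1)$ and $[v],[u],[w]\leq1$. Then
\[
 |\Lambda_B|\ls P^C\min(\beta(u),\beta(w),[v]_\infty)^c .
\]
\end{lem}

\begin{proof}
Fix $r\in(\frac{40}{21},2)$. Since $[v]_{r'}\leq[v]_\infty^c$ and $\beta(u),\beta(w)\ls P^C$, by \eqref{eq:block} it suffices to show
\begin{equation}\label{eq:Lr}
 (\mu\theta\vt)^{-1/r'}\|F\|_{L^rL^2}\ls P^C(\beta(u)\beta(w))^c .
\end{equation}
If $\theta>c/P$, interpolate the Strichartz bound $\|\bar uw\|_{L^{5/3}_{t,x}}\ls1$ with $\|\bar uw\|_{L^\infty}\ls\beta(u)\beta(w)$, and use Bernstein's inequality.

Let $\theta\leq c/P$. Apply the Galilean transformation centered at $(1-\rho/2)e$, and rescale $(t,x_1,x_\perp)$ by $(\theta^{-2},\theta^{-2},\theta^{-1})$, preserving $L^2_x$ norms. This removes $\theta$ from \eqref{eq:Lr}. The steps of $u$ and $w$ become waves $f$ and $g$ with frequencies $|y|\ls1$ and dispersion relations
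\[
 \theta^2y_1^2+|y_\perp|^2\qquad\text{and}\qquad2\rho y_1+\theta^2y_1^2+|y_\perp|^2 .
\]
Consider unit data. For $\jb t\sim T$, the frequency localized kernel of the first flow is bounded by $T^{-1}k(x_1)$, where $k(x_1)=\jb{\theta^2T}^{-1/2}\jb{x_1/\jb{\theta^2T}}^{-2}$ has $L^2$ norm $O(1)$. So this dyadic piece of the $TT^*$ operator maps $L^{4/3}_{x_1}L^1_{t,x_\perp}$ to $L^4_{x_1}L^\infty_{t,x_\perp}$ with norm $O(T^{-1})$. On $L^2$ it has norm $O(T)$. Interpolating with weight $\frac25$ on $L^2$ and summing in $T$, we get $f\in L^{20/7}_{x_1}L^5_{t,x_\perp}$.

The decay $\jb t^{-1}$ gives $g\in L^4_{t,x}$ \cite{KT}. Since $\theta^2\ll\mu$, Plancherel's theorem gives $\|g\|_{L^\infty_{x_1}L^2_{t,x_\perp}}\ls\mu^{-1/2}$. Hence $g\in L^{40/7}_{x_1}L^{40/13}_{t,x_\perp}$ and $\|fg\|_{L^{40/21}_{t,x}}\ls P$. By Minkowski's inequality these bounds extend to step functions. We conclude as in the first case.
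\end{proof}

\subsection{Counting blocks}
A given wave acts strongly on only a few blocks. Set
\[
 n_B(v)=\sup\{|\Lambda_B(v,u,w)|\colon[u],[w]\leq1\}.
\]

\begin{lem}\label{lem:count}
Let $0<\ep\leq1$. If $[v]\leq1$ and $\mu$ is fixed, then $n_B(v)>\ep$ for at most $C(1+\mu^{-3})\ep^{-C}$ blocks. If $v$ is a free wave of $L^2$ norm at most $1$, this happens for at most $C\ep^{-C}$ blocks, counting all $\mu$.
\end{lem}

\begin{proof}
Let $D$ be a large power of $2/\ep$. By \eqref{eq:main}, the blocks in question have $\lambda\leq D$. For each of them choose $u,w$ with $\Lambda_B(v,u,w)>\ep$. Represent $\Lambda_B(\cdot,u,w)$ by a vector $K_B$ in the Hilbert space of step functions with the intervals of $v$, or in that of free waves. Then $\|K_B\|\ls1$, and $K_B$ has Fourier support in $G$.

Consider a family of $n$ such blocks. Suppose that each $B$ satisfies $|\jb{K_B,K_{B'}}|\ls D^{-c}$ for all but $n_0$ members $B'$. Then
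\[
 \ep^2n^2\leq\Big\|\sum K_B\Big\|^2\ls n_0n+D^{-c}n^2,
\]
and so $n\ls n_0\ep^{-2}$.

The inner product vanishes unless $G\cap G'\neq\emptyset$, which forces $\mu=\mu'$. If $\theta'<D^{-2}\theta$, then $G'$ lies in a cap of radius $\vt/D$ and \eqref{eq:cap} applies. The case $\theta<D^{-2}\theta'$ is symmetric. This leaves $D^C$ cells $G'$, each with $O((1+\theta'\vt'/\mu)^3)$ blocks. That proves the first claim, and the second one for the blocks with $\mu\geq D^{-10}\theta\vt$.

Now let $v$ be free, and consider the blocks with $\mu<D^{-10}\theta\vt$. Put
\[
 Z_B=\{\eta\in G\colon|m_B\cdot\om-2|\leq D\mu\}.
\]
On $A\times(G\setminus Z_B)$ we have $|\Phi|\gtrsim D\mu^2$. With the threshold $L=cD\mu^2$, one of $u,w$ must therefore be high. Every free wave $y$ satisfies
\[
 \|\Pi_\mu y\,e^{it\Delta}f\|_{L^2_{t,x}}\ls\mu\|y(0)\|_2\|f\|_2,
\]
because $\int_{|\eta|\sim\mu}\delta_0(\tau-|\xi-\eta|^2-2|\eta|)\,d\eta\ls\mu^2$. To see this, integrate first in the angle if $|\xi|\geq\frac12$, and first in the radius otherwise. By \eqref{eq:mod}, the part of $K_B$ outside $Z_B$ is thus $O(D^{-1/2})$, and we discard it. In particular $Z_B\neq\emptyset$, so $B$ is transversal.

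Let $B'$ belong to one of the $D^C$ cells above, and put $q=m_B-m_{B'}$, so that $|q|\ls D^2\theta$. The circle $\{\om\colon m_B\cdot\om=2\}$ has radius $\sim\vt$, and its plane has distance $\gtrsim D^{-1}$ from the origin. In terms of the angle $\phi$ on this circle,
\[
 q\cdot\om=\alpha_0+\alpha_1\cos\phi,\qquad|\alpha_0|+|\alpha_1|\gtrsim D^{-1}(|q_1|+\vt|q_\perp|).
\]
Every direction in $Z_B\cap Z_{B'}$ is within $O(D\mu/\theta)$ of a point of the circle, and at that point $|q\cdot\om|\ls D^3\mu$. If $|q_1|+\vt|q_\perp|\geq D^6\mu$, this confines $\cos\phi$ to an interval of length $O(D^{-2})$. Then $Z_B\cap Z_{B'}$ lies in two caps of radius $O(\vt/D)$, and \eqref{eq:cap} applies. Only $D^C$ blocks $B'$ have $|q_1|+\vt|q_\perp|<D^6\mu$, which completes the proof.
\end{proof}

\section{Multilinear estimates and wave potentials}\label{sec:multi}

For dyadic $\ep\ls1$, let $\cB_\ep$ be the set of blocks with $\ep<n_B(v)\leq2\ep$.

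\subsection{The trilinear estimate}
Given $\nu_1,\nu_2$, write $\nu_+=\max(\nu_1,\nu_2)$, $\nu_-=\min(\nu_1,\nu_2)$ and
\[
 \cC=\one_{\mu\ls\nu_+}\max(1,\mu^{-1/4})\,\nu_+^{-c}(\nu_-/\nu_+)^{3/4}.
\]

\begin{prop}\label{prop:tri}
On every compact interval, with a uniform constant,
\[
 |\Lambda(\Pi_\mu v,P_{\nu_1}u,P_{\nu_2}w)|\ls\cC\,\|\Pi_\mu v\|_{V^2}\|P_{\nu_1}u\|_S^{1-c}\|P_{\nu_1}u\|_{L^\infty L^2}^c\|P_{\nu_2}w\|_S .
\]
The same holds with the last two arguments of $\Lambda$ exchanged.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:atoms} it suffices to consider frequency localized step functions with $[v],[u],[w]\leq1$, and to prove
\begin{equation}\label{eq:tristep}
 |\Lambda|\ls\cC\varrho^c,\qquad\varrho=\min\big([v]_\infty,\max_j\|u_j\|_*,\max_j\|w_j\|_*\big).
\end{equation}
Indeed, for atoms $\varrho^c$ is bounded by a negative power of the product of all the parameters $M,D$. This absorbs a geometric mean of the two bounds on $a_{M,D}$.

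Only blocks with $\lambda\sim\nu_+$ occur. Put $P=C\nu_+/\min(\mu,1)$. For fixed $\theta$, \eqref{eq:main}, Lemma~\ref{lem:overlap} and Cauchy--Schwarz give
\begin{equation}\label{eq:scale1}
 \sum_B|\Lambda_B|\ls\nu_+^{-c}[v][u][w].
\end{equation}
There are $O(\log P)$ scales and $P^C$ blocks with $\theta>c/P$. By \eqref{eq:scale1} and Lemma~\ref{lem:weak} they contribute $O(\min(\nu_+^{-c}\log P,P^C\varrho^c))$.

From now on let $\theta\leq c/P$, so that $\ell=\theta^2$. We claim that for fixed $\theta$
\begin{equation}\label{eq:scale2}
 \sum_{B\in\cB_\ep}|\Lambda_B|\ls P^C\ep^c[u][w].
\end{equation}
Normalize $[u]=[w]=1$, and let $n$ blocks have $\beta(u_A)>b$. For two blocks, $|A\cap\tilde A|\ls\theta^4/K$ unless $|e\wedge\tilde e|\leq K\theta$. For a given block, only $O((KP)^3)$ others satisfy this inequality and have $A\cap\tilde A\neq\emptyset$. Pairing $(\sum|\hat u_j|^2)^{1/2}$ with $\sum\theta^{-2}\one_A$ therefore gives $b^2n^2\ls n(KP)^3+n^2/K$, whence $n\ls(P/b)^C$. These blocks contribute $O(\ep(P/b)^C)$. By Lemma~\ref{lem:weak} the others contribute $P^Cb^c\sum[v_G][w_{A'}]\ls P^Cb^c$. Taking $b=\ep^c$ proves \eqref{eq:scale2}.

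Let $s_\ep$ be the sum of $|\Lambda_B|$ over all $B\in\cB_\ep$ with $\theta\leq c/P$. By Lemma~\ref{lem:count} it has at most $(P/\ep)^C$ terms. Let $H$ be a large power of $P/\ep$. By \eqref{eq:level} and Lemma~\ref{lem:weak}, we can replace $u,w$ by $u^{\theta,H},w^{\theta,H}$ in each term, with total error $O(\ep/P)$. Apply \eqref{eq:scale1} or \eqref{eq:scale2} to these functions and sum in $\theta$ by \eqref{eq:level}. Together with a direct use of Lemma~\ref{lem:weak}, this gives
\[
 s_\ep\ls\log(P/\ep)\min\big(\nu_+^{-c},\ P^C\ep^c,\ (P/\ep)^C\varrho^c\big).
\]
Take a geometric mean with a small weight on the second entry and a much smaller weight on the third. The result is summable in $\ep$, and we obtain
\[
 |\Lambda|\ls\max(1,\mu^{-1/4})\nu_+^{-c}\varrho^c .
\]

This is \eqref{eq:tristep} if $\nu_1\sim\nu_2$. If, say, $\nu_1\ll\nu_2$, then $\mu\sim\nu_2$ and $|\Phi|\sim\nu_2^2$. We take $L=c\nu_2^2$. By \eqref{eq:mod} and the endpoint Strichartz estimate \cite{KT},
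\[
 |\Lambda|\ls\big(\|v_\hi\|_{L^2L^2}+\|w_\hi\|_{L^2L^2}\big)\|u\|_{L^2L^\infty}+\|u_\hi\|_{L^2L^3}\|w_\lo\|_{L^2L^6}\ls\nu_2^{-1}\nu_1^{1/2}.
\]
A geometric mean with weight $\frac78$ on this bound gives \eqref{eq:tristep}.
\end{proof}

\subsection{Low frequencies of a free wave}
The factor $\mu^{-1/4}$ prevents us from summing Proposition~\ref{prop:tri} for a free wave in $L^2$. It disappears when one factor is built from plates.

\begin{lem}\label{lem:low}
Let $v$ be a free wave of $L^2$ norm at most $1$, with Fourier support in $\{|\eta|<1\}$. Let $u$ be an $(M',D')$-atom. Let $w$ have at most $M$ steps, with $\|w_j\|_2\leq M^{-1/2}$ and $w_j\in DM^{-1/2}\cK$. Then
\[
 |\Lambda(v,u,w)|+|\Lambda(v,w,u)|\ls\log^2(DMM')\min\big(\min(M,M')^{-c},D(MM'D')^{-c}\big).
\]
\end{lem}

\begin{proof}
Both terms are treated alike. We first bound $\sigma=\sup_B\|u,w\|_B$. Only $O(M+M')$ pairs of intervals intersect, so \eqref{eq:b1} gives $\sigma\ls\min(M,M')^{-1/2}$. By \eqref{eq:b3},
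\begin{equation}\label{eq:kappa}
 \|u,w\|_B\ls D\min(\kappa,1/D')^c .
\end{equation}
For $K\geq1$, split each $\hat u_i$ at the height $KM'^{-1/2}\vt^{-2}$ and each $\hat w_j$ at the height $K^3M^{-1/2}\vt^{-2}$. By \eqref{eq:b3}, the upper part of $u$ contributes $O(DK^{-c})$. By \eqref{eq:b2}, the lower part of $u$ with the upper part of $w$ contributes $O(K^{-1})$. By \eqref{eq:b4}, the two lower parts contribute $O(K^4(MM')^{-1/4})$. Optimizing $K$ and using \eqref{eq:kappa}, we find $\sigma\ls D(MM'D')^{-c}$.

Let $s_\ep=\sum_{B\in\cB_\ep}|\Lambda_B|$. By Lemma~\ref{lem:count} this sum has $O(\ep^{-C})$ terms, so $s_\ep\ls\ep^{-C}\sigma^c$ by \eqref{eq:main}.

Let $H$ be a large power of $DMM'\jb{1/\ep}$. With total error $O(\ep)$, we can discard the blocks with $\theta>H$ or $\kappa<1/H$, by \eqref{eq:main} and \eqref{eq:kappa}. With the same error we can replace first $u$ by $u^{\vt,H}$ and then $w$ by $w^{\vt,H^3}$. This uses \eqref{eq:level} together with \eqref{eq:b3} and \eqref{eq:b2}, respectively. For fixed $\theta$, the remaining sets $A$ and $A'$ have overlap $O(\log H)$ by Lemma~\ref{lem:overlap}. Hence
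\[
 s_\ep\ls\ep+\ep\log H\sum_{\theta\leq H}[u^{\vt,H}][w^{\vt,H^3}]\ls\ep\log^2H .
\]
Combining the two bounds on $s_\ep$ gives $\sum_\ep s_\ep\ls\log^2(DMM')\sigma^c$.
\end{proof}

\subsection{The Schr\"odinger equation with a wave potential}

\begin{prop}\label{prop:linear}
Let $N$ be sufficiently large and let $I$ be compact. Let $v_0$ be a free wave with Fourier support in $\{|\eta|<1\}$, and let $z\in C(I,L^2)$. Assume $\|v_0\|_{L^\infty L^2}+\|z\|_Y\leq E$. If $u\in C(I,L^2)\cap L^1L^\infty$ and $f\in L^1L^2$ satisfy
\[
 i\partial_tu+\Delta u=\Re(v_0+z)u+f,
\]
then $\|u\|_S\ls_E\|u(t_0)\|_2+\|f\|_\cN$ for every $t_0\in I$, uniformly in $I$.
\end{prop}

\begin{proof}
The norm $\|u\|_S$ is finite, since $\partial_t(e^{-it\Delta}u)\in L^1L^2$. We show that
\begin{equation}\label{eq:apriori}
 \|u\|_S\ls_E\|u\|_{L^\infty L^2}+\|f\|_\cN .
\end{equation}
This suffices: the potential is real, so $\|u\|_{L^\infty L^2}^2\leq\|u(t_0)\|_2^2+C\|f\|_\cN\|u\|_S$.

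First let $z=0$. Normalize the right side of \eqref{eq:apriori} to $1$, and put $\cA=1+\|u\|_S$. For a partition $(I_j)$ of $I$ set
\[
 d_j=\int_{I_j}e^{-it\Delta}\Re(v_0)u\,dt .
\]
By \eqref{eq:duh}, these are the increments of $ie^{-it\Delta}u$ up to an error $O(1)$ in $\ell^2L^2$. In particular $\|d_j\|_2\ls1$.

Fix $D$, and let $b(M)$ be $M^{-1/2}$ times the sum of the $M$ largest numbers $\|d_j\|_{(D)}$. Then $b(M)\ls M^{1/2}$. By \eqref{eq:dual} and Lemmas~\ref{lem:atoms} and~\ref{lem:low}, we also have
\begin{multline*}
 b(M)\ls_E\sum_{M',D'}\min\big(M'^{1/2},\cA\log^ND'\big)\log^2(DMM')\\
 \times\min\big(\min(M,M')^{-c},D(MM'D')^{-c}\big).
\end{multline*}
In what follows the implicit constants depend on $N$ and $E$, but the exponents $c,C_2$ do not.

For $C_2$ large, the terms with $MM'D'>D^{C_2}$ sum to $O(M^{-c}\cA^{1-c})$. Other terms occur only if $M\leq D^{C_2}$, and there are $O(\log^2D)$ of them. With $\cA_D=\cA\log^ND$, each is $O(\log^2D\,(\cA_D^{1-c}+\cA_DM^{-c}))$. Combining this with $b(M)\ls M^{1/2}$ and decreasing $c$, we get
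\[
 b(M)\ls M^{-c}\cA^{1-c}+\one_{M\leq D^{C_2}}(\log D)^4\cA_D^{1-c}.
\]
Since $\sum_j\|d_j\|_{(D)}^2\ls\sum_Mb(M)^2$, it follows that
\[
 \sum_j\|d_j\|_X^2\ls\sum_D(\log D)^{9-2N}\cA_D^{2-2c}=\cA^{2-2c}\sum_D(\log D)^{9-2cN}.
\]
We fix $N\geq6/c$. Then $\cA\ls\cA^{1-c}$, which proves \eqref{eq:apriori} for $z=0$.

In general, summing Proposition~\ref{prop:tri} over all frequencies gives
\begin{equation}\label{eq:zu}
 \|\Re(z)u\|_\cN\ls\|z\|_Y\|u\|_S^{1-c}\|u\|_{L^\infty L^2}^c .
\end{equation}
We add this term to $f$ and absorb it by Young's inequality.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use the following local theory \cite{BC,GTV}. Data of norm at most $E$ in $H^1\times L^2$ generate a solution on an interval whose length depends only on $E$. It conserves $M$ and $E_Z$, and it is bounded in terms of $E$ in the Bourgain space $X^{1,b}\times X^{0,b}$ for some $b>\frac12$. By \cite{MN}, it is the only solution with these data. In particular, every solution has $u\in L^2_{\mathrm{loc}}W^{1,6}\subset L^1_{\mathrm{loc}}L^\infty$.

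Fix $E\geq1$, on which constants may now depend. We call a solution on $I=[T,T']$ \emph{$\ep$-dispersed} if its $H^1\times L^2$ norm stays at most $E$, and if some $\phi$ with $\|\phi\|_{H^1}\leq E$ satisfies
\[
 \|u-e^{it\Delta}\phi\|_{L^\infty(I,L^2)}+\|e^{it\Delta}\phi\|_{L^1(I,L^\infty)}\leq\ep .
\]

\begin{lem}\label{lem:disp}
There is $\ep_0=\ep_0(E)>0$ with the following property. Let $(u,v)$ be $\ep$-dispersed on $[T,T']$ with $\ep\leq\ep_0$, and put $z=v-e^{-2i(t-T')|\nabla|}v(T')$. Then
\begin{equation}\label{eq:zsmall}
 \|u\|_S\ls1,\qquad\|\Pi_\mu z\|_{V^2}\ls\ep^c\min(\mu^{3/4},\mu^{-c}).
\end{equation}
Moreover, all $y$ and $w$ satisfy
\begin{equation}\label{eq:small}
 |\Lambda(\Pi_\mu y,u,w)|+|\Lambda(\Pi_\mu y,w,u)|\ls\ep^c\mu^{-1/2}\min(\mu,\mu^{-1})^c\|\Pi_\mu y\|_{V^2}\|w\|_S .
\end{equation}
\end{lem}

\begin{proof}
Assume for the moment that $\|z\|_Y\leq1$. Write $v=v_0+z'$, where $v_0$ is the part of the free wave $v-z$ with $|\eta|<1$. Then $\|z'\|_Y\ls1$, and Proposition~\ref{prop:linear} gives $\|u\|_S\ls1$.

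Let $\cA=\sup_\nu\nu^{1/2}\|P_\nu u\|_S$. This is finite, because $e^{-it\Delta}P_\nu u$ has size $O(\nu^{-1})$ and its total variation in $L^2$ is bounded uniformly in $\nu$. The function $P_\nu u$ solves the equation with potential $\Re v_0$ and forcing
\[
 P_\nu(\Re(z')u)+[P_\nu,\Re v_0]u .
\]
By Proposition~\ref{prop:tri}, the first term is $O(\nu^{-1/2}\cA^{1-c})$ in $\cN$. The commutator is the integral of $\Re(v_0(\cdot-x)-v_0)\,u(\cdot-x)$ against the kernel of $P_\nu$. Since $\|v_0(\cdot-x)-v_0\|_Y\ls|x|$, it is $O(\nu^{-1})$ in $\cN$ by \eqref{eq:zu}. Proposition~\ref{prop:linear} now yields $\cA\ls1+\cA^{1-c}$, so $\cA\ls1$.

For $r=u-e^{it\Delta}\phi$ we thus have $\|P_\nu r\|_S\ls\nu^{-1/2}$ and $\|P_\nu r\|_{L^\infty L^2}\ls(\ep/\nu)^{1/2}$. Apply Proposition~\ref{prop:tri} to $r$. For $e^{it\Delta}\phi$, take a geometric mean of that proposition and H\"older's inequality with the $L^1L^\infty$ norm. After decreasing the exponent $c$ in $\cC$, we obtain
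\[
 |\Lambda(\Pi_\mu y,P_{\nu_1}u,P_{\nu_2}w)|\ls\ep^c\nu_1^{-1/2}\cC\,\|\Pi_\mu y\|_{V^2}\|P_{\nu_2}w\|_S ,
\]
and likewise with the last two arguments exchanged. Summing in $\nu_1,\nu_2$ gives \eqref{eq:small}. For $w=u$ we have the additional factor $\nu_2^{-1/2}$, and \eqref{eq:duh} gives \eqref{eq:zsmall}.

In particular $\|z\|_Y\leq\frac12$ if $\ep_0$ is small. The same argument applies on each $[t,T']$. Since $|u|^2\in L^1(I,H^1)$, the $Y$ norm of $z$ on $[t,T']$ is continuous in $t$ and vanishes at $t=T'$. This removes the assumption $\|z\|_Y\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Let $(u_1,v_1)$ and $(u_2,v_2)$ scatter to $(u_+,v_+)$. Both are eventually bounded by some $E>\|u_+\|_{H^1}$. Given $\ep\leq\ep_0$, approximate $u_+$ by a Schwartz function $\phi$. For $T$ large, both solutions are then $\ep$-dispersed on every $[T,T']$.

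Put $w=u_1-u_2$ and $y=v_1-v_2$. By \eqref{eq:zsmall}, the number $d=\sup_{T'}\|w\|_{S([T,T'])}$ is finite. We have $|u_1|^2-|u_2|^2=\bar u_1w+\bar wu_2$, and $y(T')\to0$ as $T'\to\infty$. So \eqref{eq:duh} and \eqref{eq:small} give $\|\Pi_\mu y\|_{V^2}\ls\ep^c\mu^{1/2}d$ on every $[T,T']$. A second use of \eqref{eq:small} gives $\|\Re(y)u_2\|_\cN\ls\ep^cd$. Now
\[
 i\partial_tw+\Delta w=\Re(v_1)w+\Re(y)u_2 ,
\]
and by \eqref{eq:zsmall} Proposition~\ref{prop:linear} applies to the potential $\Re v_1$. Hence
\[
 \|w\|_{S([T,T'])}\ls\|w(T')\|_2+\ep^cd .
\]
Letting $T'\to\infty$ and taking $\ep$ small, we find $d=0$, and then $y=0$. Uniqueness for the Cauchy problem extends the equality to earlier times.

\emph{Existence.} Let $E=10(1+\|(u_+,v_+)\|_{H^1\times L^2})$, and write $p(t)=(e^{-it\Delta}u,e^{2it|\nabla|}v)(t)$ for the profile of a solution. For $\ep\leq\ep_0$ choose a Schwartz function $\phi$ with $\|\phi-u_+\|_{H^1}\leq\ep/4$. Then choose $T_\ep\geq1$ such that on $[T_\ep,\infty)$
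\[
 (1+E)\|e^{it\Delta}\phi\|_{L^1L^\infty}+\|e^{it\Delta}\phi\|_{L^\infty L^4}\leq\ep/2 .
\]
We claim that a solution with
\begin{equation}\label{eq:close}
 \|p(T')-(u_+,v_+)\|_{H^1\times L^2}\leq\ep/4\quad\text{for some }T'\geq T_\ep
\end{equation}
exists and is $\ep$-dispersed on $[T_\ep,T']$.

Indeed, $r=u-e^{it\Delta}\phi$ solves $i\partial_tr+\Delta r=\Re(v)r+\Re(v)e^{it\Delta}\phi$. As long as the norm of $(u,v)$ stays at most $E$, we therefore have
\[
 \|r(t)\|_2\leq\ep/2+E\|e^{it\Delta}\phi\|_{L^1L^\infty}.
\]
Then $\|u(t)\|_4\ls\ep^{1/4}$, and the cubic term in $E_Z$ is $O(\ep^{1/2})$. After decreasing $\ep_0$, conservation of $M+E_Z$ improves the bound $E$ to $E/2$. This proves the claim.

Now take any solutions $(u_n,v_n)$ and times $t_n\to\infty$ with $p_n(t_n)\to(u_+,v_+)$, for instance with equality. For large $n$ they are bounded by $E$ on $[T,t_n]$, where $T=T_{\ep_0}$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $H^1\times L^2$ at each $t\geq T$. The limit $(u,v)$ satisfies the equation by local compactness. It inherits the local Bourgain space bounds, so it is a solution.

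Let $\ep\leq\ep_0$ and $t\geq\max(T,T_\ep)$. The claim, \eqref{eq:zsmall}, conservation of energy and weak lower semicontinuity give
\begin{gather*}
 \|u(t)-e^{it\Delta}u_+\|_2+\|v(t)-e^{-2it|\nabla|}v_+\|_2\ls\ep^c,\\
 2\|\nabla u(t)\|_2^2+\|v(t)\|_2^2\leq2\|\nabla u_+\|_2^2+\|v_+\|_2^2+C\ep^{1/2}.
\end{gather*}
Thus $p(t)\to(u_+,v_+)$ in $L^2\times L^2$, and $\limsup_{t\to\infty}\|\nabla u(t)\|_2\leq\|\nabla u_+\|_2$. Together these imply convergence in $H^1\times L^2$. Note also that $\|u(t)\|_4\to0$, and hence
\begin{equation}\label{eq:cons}
 M(u)=\tfrac12\|u_+\|_2^2,\qquad E_Z(u,v)=\tfrac12\|\nabla u_+\|_2^2+\tfrac14\|v_+\|_2^2 .
\end{equation}

\emph{Continuity.} Consider final states in the open ball of radius $\ep_0/4$ about $(u_+,v_+)$. Their solutions satisfy \eqref{eq:close} with $\ep=\ep_0$ for large $T'$. So they exist on $[T,\infty)$ and are bounded by $E$.

Let a sequence of final states converge within this ball. We can choose $t_n\to\infty$ such that $p_n(t_n)$ tends to the limiting state. By the existence argument at that state and by uniqueness, the solutions converge weakly to its solution at each time. By \eqref{eq:cons}, the masses and energies converge. Convergence of the mass gives strong convergence of $u_n(T)$ in $L^2$ and $L^4$. So the cubic part of the energy converges, and then the quadratic part does too. This gives strong convergence in $H^1\times L^2$.
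\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We argue as in \cite{Sp}. If $u_+=0$, the solution is a free wave. Otherwise, \eqref{eq:cons} and the hypothesis give $E_Z(u,v)M(u)<E_S(Q)M(Q)$. Moreover $\|\nabla u(t)\|_2^2-\frac34\|u(t)\|_4^4>0$ for large $t$. By \cite[Lemma~2.2 and Corollary~2.3]{GNW}, which use no symmetry, a solution with these two properties is global. Uniqueness follows from Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app}

If $|\tilde h|\ls\delta^{-4}$, integration by parts gives $|W_h^b|\ls\delta^{-C}\mu^3\vt^2\jb{|x-2he|_B}^{-10}$. This suffices, since $|\cE|\gtrsim\delta^2\vt^2$.

Otherwise, split $b$ into caps of radius $(\mu|h|)^{-1/2}=\vt|\tilde h|^{-1/2}$ with centers $\om_k$. On each cap the phase is linear up to a bounded smooth error. The corresponding kernel is therefore $O(\mu^2|h|^{-1}K_k^{-40})$, where
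\[
 K_k=1+\mu|x\cdot\om_k-2h|+(\mu/|h|)^{1/2}|x\wedge\om_k| .
\]
With $K=\min_kK_k$, the sum over $k$ is $O(\mu^2|h|^{-1}K^{-30})$.

If $K\ll|\tilde h|^{1/4}$, then $\om^*=\operatorname{sgn}(h)x/|x|$ lies well inside $\cE$, and $|x-2h\om^*|_B\ls K^2$. If $K\gtrsim|\tilde h|^{1/4}$, let $\om^*$ be the minimizing $\om_k$, so that $|x-2h\om^*|_B\ls K|\tilde h|^{1/2}\ls K^3$. In both cases $|x-2h\om|_B\ls K^3$ on a subset of $\cE$ of area $\sim\vt^2\tilde h^{-2}$. The right side of the asserted estimate is thus at least a constant times $\mu^2|h|^{-1}K^{-30}$. \qed

\begin{thebibliography}{99}
\bibitem{BRV} J.~A. Barcel\'o, A.~Ruiz, L.~Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997).
\bibitem{BV} P.~B\'egout, A.~Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).
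\bibitem{BH} I.~Bejenaru, S.~Herr, \emph{Convolutions of singular measures and applications to the Zakharov system}, J. Funct. Anal. 261 (2011).
\bibitem{BC} J.~Bourgain, J.~Colliander, \emph{On wellposedness of the Zakharov system}, Int. Math. Res. Not. (1996).
\bibitem{CHN} T.~Candy, S.~Herr, K.~Nakanishi, \emph{Global wellposedness for the energy-critical Zakharov system below the ground state}, Adv. Math. 384 (2021).
\bibitem{CS} A.~Carbery, F.~Soria, \emph{Pointwise Fourier inversion and localisation in $\R^n$}, J. Fourier Anal. Appl. 3 (1997).
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
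\bibitem{GV} J.~Ginibre, G.~Velo, \emph{Scattering theory for the Zakharov system}, Hokkaido Math. J. 35 (2006).
\bibitem{G} Z.~Guo, \emph{Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation}, Nonlinearity 29 (2016).
\bibitem{GLNW} Z.~Guo, S.~Lee, K.~Nakanishi, C.~Wang, \emph{Generalized Strichartz estimates and scattering for 3D Zakharov system}, Comm. Math. Phys. 331 (2014).
\bibitem{GN} Z.~Guo, K.~Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014).
\bibitem{GN26} Z.~Guo, K.~Nakanishi, \emph{Global dynamics above the ground state energy for the 3D Zakharov system}, arXiv:2608.14993.
\bibitem{GNW} Z.~Guo, K.~Nakanishi, S.~Wang, \emph{Global dynamics below the ground state energy for the Zakharov system in the 3D radial case}, Adv. Math. 238 (2013).
\bibitem{HHK} M.~Hadac, S.~Herr, H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
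\bibitem{HPS} Z.~Hani, F.~Pusateri, J.~Shatah, \emph{Scattering for the Zakharov system in 3 dimensions}, Comm. Math. Phys. 322 (2013).
\bibitem{KT} M.~Keel, T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{MN} N.~Masmoudi, K.~Nakanishi, \emph{Uniqueness of solutions for Zakharov systems}, Funkcial. Ekvac. 52 (2009).
\bibitem{MVV} A.~Moyua, A.~Vargas, L.~Vega, \emph{Restriction theorems and maximal operators related to oscillatory integrals in $\R^3$}, Duke Math. J. 96 (1999).
\bibitem{N} K.~Nakanishi, \emph{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 32 (2001).
\bibitem{OT} T.~Ozawa, Y.~Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Zakharov equations in three space dimensions}, Adv. Math. Sci. Appl. 3 (1993/94).
\bibitem{PV} F.~Planchon, L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
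\bibitem{Sh} A.~Shimomura, \emph{Scattering theory for Zakharov equations in three-dimensional space with large data}, Commun. Contemp. Math. 6 (2004).
\bibitem{Sp} M.~Spitz, \emph{Randomized final-state problem for the Zakharov system in dimension three}, arXiv:2012.13297.
\bibitem{Z} V.~E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972).
\end{thebibliography}

\end{document}
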